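\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\CA}{{\mathcal A}}
\nc{\CB}{{\mathcal B}}
\nc{\CC}{{\mathcal C}}
\nc{\CE}{{\mathcal E}}
\nc{\CF}{{\mathcal F}}
\nc{\CG}{{\mathcal G}}
\nc{\CI}{{\mathcal I}}
\nc{\CJ}{{\mathcal J}}
\nc{\CK}{{\mathcal K}}
\nc{\CM}{{\mathcal M}}
\nc{\CN}{{\mathcal N}}
\nc{\CO}{{\mathcal O}}
\nc{\CQ}{{\mathcal Q}}
\nc{\CY}{{\mathcal Y}}
\nc{\bC}{{\mathbf C}}
\nc{\bD}{{\mathbf D}}
\nc{\bO}{{\mathbf O}}
\nc{\sF}{{\mathsf F}}
\nc{\QCoh}{\on{QCoh}}
\nc{\ShvCat}{\on{ShvCat}}
\nc{\Vect}{\on{Vect}}
\nc{\Spec}{\on{Spec}}
\nc{\Hom}{\on{Hom}}
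\nc{\Ext}{\on{Ext}}
\nc{\Tot}{\on{Tot}}
\nc{\Aff}{\on{DGSch}^{\on{aff}}}
\nc{\CMaps}{{\mathcal Maps}}
\nc{\CHom}{{\mathcal Hom}}
\nc{\bLoc}{\mathbf{Loc}}
\nc{\bGamma}{\mathbf{\Gamma}}
\nc{\Mod}{\text{\rm -mod}}
\nc{\MMod}{\text{\rm -}\mathbf{mod}}

\begin{document}

\title{A short proof of 1-affineness for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gaitsgory's theorem that, in characteristic zero, a quasi-compact algebraic stack
locally almost of finite type with affine diagonal is 1-affine. The proof starts from textbook results, and it
does not require the stack to be eventually coconnective.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The problem}

\sssec{}

Fix a field $k$ of characteristic $0$ and a prestack $\CY$ over $k$. There are two notions of a DG category
living over $\CY$. One is a module category over $\QCoh(\CY)$. The other is a \emph{sheaf of categories},
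that is, an object of
$$\ShvCat(\CY):=\lim_{S\in (\Aff_{/\CY})^{\on{op}}} \QCoh(S)\MMod.$$
Such an object $\CC$ has a value $\bGamma(S,\CC)$ on each affine DG scheme $S$ over $\CY$. For $S'\to S$,
the value on $S'$ is $\QCoh(S')\otimes_{\QCoh(S)}\bGamma(S,\CC)$.

\sssec{}

The two notions are compared by the adjunction
$$\bLoc_\CY:\QCoh(\CY)\MMod\rightleftarrows \ShvCat(\CY):\bGamma^{\on{enh}}_\CY,$$
where
$$\bGamma(S,\bLoc_\CY(\bC))=\QCoh(S)\underset{\QCoh(\CY)}\otimes \bC,\qquad
\bGamma^{\on{enh}}_\CY(\CC)=\lim_S\, \bGamma(S,\CC).$$
Following \cite{Ga}, we call $\CY$ \emph{1-affine} if this adjunction is an equivalence.

\ssec{Main result}

\begin{thm} \label{t:main}
Let $\CY$ be a quasi-compact algebraic stack, locally almost of finite type over $k$, whose diagonal is affine.
Then $\CY$ is 1-affine.
\end{thm}

For $\CY$ eventually coconnective, this is \cite[Theorem 2.2.6]{Ga}, the main theorem of that paper on algebraic
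stacks. The statement without that hypothesis is conjectured there.

\sssec{Methods}

Choose a smooth affine cover $f:U\to \CY$ and put $\CA:=f_*(\CO_U)$. The quotient $\CQ=\CA/\CO_\CY$ is flat, and $\CA$
defines a class in $\Ext^1(\CQ,\CO_\CY)$. A high tensor power of this class vanishes for degree reasons.
It follows that every object of every $\QCoh(\CY)$-module category is built from $\CA$-modules by finitely many
cones and retracts. So equivalences of module categories can be detected on $U$, and this turns out to be all that
1-affineness requires.

\ssec{Relation to earlier work}

\sssec{}

The proof in \cite[Sects. 5--8]{Ga} reduces the theorem to the monadicity of the discontinuous right adjoint
of $f_*$. This is checked for $BG$, then for global quotients, and then in general by three stratification
arguments, one of them in $\on{IndCoh}$. Two theorems are imported from \cite{DrGa}: the dualizability of
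$\QCoh(\CY)$ and the finiteness of cohomological dimension.

Stefanich \cite{St1} develops a theory of completed tensor products of Grothendieck prestable categories and proves
an affineness theorem in that setting. In \cite{St2} he treats 1-affineness of Noetherian stacks in arbitrary
characteristic. Both papers cover stacks that we do not consider.

\sssec{}

The closest work concerns \emph{descendable} algebras. The notion is due to Mathew \cite[Sect. 3]{Ma}; see also
\cite[Sect. 11.2]{BS} and \cite[Sect. D.3]{SAG}. Mathew shows that module categories descend along such algebras,
and the tensor power argument in Sect.~\ref{ss:proof} is his argument for faithfully flat ring maps.
Hall \cite[Theorem 7.1]{Ha} proves descendability for covers of classical stacks of finite cohomological dimension,
and the idea of using countable presentability on a stack for this purpose is his. Jiang \cite{Ji} treats
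perfect spectral stacks. For a parallel approach to analytic stacks, see \cite{Ke} and \cite[Theorem 3.1.2]{MP}.

\sssec{}

For classical $\CY$, one can therefore assemble a proof from \cite{DrGa}, \cite{Ha}, \cite{Ma} and Lurie's
descent theorem for sheaves of categories. This is the simplest route through the literature that we know.
We keep its outline, but use none of these four results as input. The simplifications are as follows.

\begin{itemize}

\item Descent for categories is eliminated. We go from descendability to 1-affineness by one base change computation
and one argument with thick subcategories. There are no totalizations of module categories, no pro-objects,
and no Barr--Beck--Lurie conditions to check.

\item Hall's estimates on derived sheaf Hom, which need not be quasi-coherent, are replaced by the single formula
\eqref{e:formula}. It involves only the ordinary sheaf Hom out of coherent sheaves. The same formula replaces the
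stratification and formal completions in the proof of \cite[Proposition 8.3.2]{Ga}.

\item The bound on cohomological dimension from \cite{DrGa} is reproved by one induction, which starts from an
injective resolution at the generic point. Reduction to gerbes is the method of \cite{DrGa} and \cite{HR}; the
version here needs no quotient presentations of strata.

\end{itemize}

\ssec{Organization of the paper}

In Sect.~\ref{s:proof} we state three propositions and deduce Theorem~\ref{t:main} from them. They are proved in
Sect.~\ref{s:crit}, Sect.~\ref{s:flat} and Appendix~\ref{s:cd}.

\ssec{Conventions}

Terminology follows \cite{Ga}. In particular, DG categories are presentable, morphisms of module categories are
continuous, grading is cohomological, and $\CMaps(-,-)\in \Vect$ is the complex of maps. Limits in $\Vect$ are
homotopy limits. A full subcategory is \emph{thick} if it is closed under shifts, cones and retracts.
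We use the following standard facts.

\sssec{} \label{sss:modules}

Let $\CB$ be a commutative algebra in a symmetric monoidal DG category $\bO$. For $\bC\in \bO\MMod$ there are natural
equivalences
$$\CB\Mod(\bO)\underset{\bO}\otimes \bC\simeq \CB\Mod(\bC)\simeq \underline{\Hom}_{\bO}(\CB\Mod(\bO),\bC),$$
see \cite[Theorems 4.8.4.6 and 4.8.4.1]{HA}. In particular, this construction commutes with limits in $\bC$.

If $g:T\to \CY$ is an affine morphism of prestacks, then $g_*$ commutes with base change and identifies $\QCoh(T)$ with
$g_*(\CO_T)\Mod(\QCoh(\CY))$. Hence
\begin{equation} \label{e:modules}
\QCoh(T)\underset{\QCoh(\CY)}\otimes \bC\simeq g_*(\CO_T)\Mod(\bC).
\end{equation}
When $\CY$ has affine diagonal, this applies to every $T\in \Aff_{/\CY}$.

\sssec{} \label{sss:qcoh}

On algebraic stacks, $\QCoh$ satisfies smooth descent and has a left-complete t-structure compatible with filtered
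colimits. Direct image from the classical truncation is an equivalence on hearts. See \cite[Chapter 3]{GR}.

By a \emph{sheaf} we mean an object of the heart. On a Noetherian classical stack, every sheaf is the filtered union of
its coherent subsheaves \cite[Proposition 15.4]{LMB}.

\sssec{} \label{sss:Milnor}

By the Milnor exact sequence, the limit of a tower $\cdots\to V_2\to V_1$ of objects of $\Vect^{\leq n}$ lies in
$\Vect^{\leq n+1}$. For the same reason, any tower in $\Vect$ whose transition maps vanish on cohomology has limit zero.

\section{Algebraic stacks: proof of Theorem \ref{t:main}} \label{s:proof}

\ssec{Strategy}

\begin{defn}[Mathew]
A commutative algebra $\CA\in \QCoh(\CY)$ is \emph{descendable} if $\CO_\CY$ lies in the thick subcategory generated by
the objects $\CA\otimes \CF$, for $\CF\in \QCoh(\CY)$.
\end{defn}

The categorical part of the proof is the following criterion.

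\begin{prop} \label{p:crit}
Let $\CY$ be a prestack with affine diagonal. Suppose that there is a map $f:U\to \CY$ from an affine DG scheme such that
$f_*(\CO_U)$ is descendable. Then $\CY$ is 1-affine.
\end{prop}

\sssec{}

Now let $\CY$ be as in Theorem~\ref{t:main}, with classical truncation $Y$. Fix a smooth surjection $f:U\to \CY$ with
$U=\Spec(R)$. We call $\CE\in \QCoh(\CY)$ \emph{countably flat} if $f^*(\CE)$ is a flat $R$-module and its $H^0$ is countably
generated over $H^0(R)$. This property is stable under tensor products.

The geometric part of the proof consists of two bounds.

\begin{prop}[Drinfeld--Gaitsgory] \label{p:cd}
There is an integer $d\geq 0$ such that $\Gamma(Y,\CM)\in \Vect^{\leq d}$ for every sheaf $\CM$ on $Y$.
\end{prop}

\begin{prop} \label{p:flat}
For this $d$ and every countably flat $\CE\in \QCoh(\CY)$, we have
$$\CMaps(\CE,\CO_\CY)\in \Vect^{\leq d+2}.$$
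\end{prop}

\ssec{Deduction of the theorem} \label{ss:proof}

By Proposition~\ref{p:crit}, it suffices to show that $\CA:=f_*(\CO_U)$ is descendable.

\sssec{Step 1}

Put $\CQ:=\on{Cone}(\CO_\CY\to \CA)$. By base change, $f^*(\CA)$ is the algebra of functions on $U\times_\CY U$. It is flat
over $R$, and its $H^0$ is a finitely generated $k$-algebra, so has at most countable dimension. Restriction to the diagonal
splits the unit $R\to f^*(\CA)$, so $f^*(\CQ)$ is a direct summand of $f^*(\CA)$. Thus $\CQ$ and all its tensor powers are
countably flat.

\sssec{Step 2}

Put $\CJ:=\CQ[-1]$ and $n:=d+3$. Tensoring the triangle $\CJ\to \CO_\CY\to \CA$ with powers of $\CJ$ gives maps
$$\CJ^{\otimes n}\to \CJ^{\otimes (n-1)}\to \cdots\to \CJ\to \CO_\CY,$$
whose cones are the objects $\CA\otimes \CJ^{\otimes i}$, $0\leq i<n$. So the cone of the composite map is a finite iterated
extension of these objects.

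The composite is a class in $H^n(\CMaps(\CQ^{\otimes n},\CO_\CY))$, and this group is zero by Proposition~\ref{p:flat}.
Hence the cone has $\CO_\CY$ as a direct summand, and $\CA$ is descendable. \qed

\section{A criterion for 1-affineness} \label{s:crit}

This section proves Proposition~\ref{p:crit}. We show that the co-unit of the adjunction
$(\bLoc_\CY,\bGamma^{\on{enh}}_\CY)$ is an isomorphism and that $\bLoc_\CY$ is conservative. This suffices: by the first
assertion and the triangle identity, $\bLoc_\CY$ inverts the unit, and by the second the unit is then an isomorphism.

\ssec{The co-unit}

Here we use only that the diagonal is affine.

\sssec{}

Fix $\CC\in \ShvCat(\CY)$ and $T\in \Aff_{/\CY}$. For $S\in \Aff_{/\CY}$, the fiber product $T_S:=T\times_\CY S$ is an affine
DG scheme. The restriction functors give a commutative square
$$
\begin{CD}
\QCoh(T)\underset{\QCoh(\CY)}\otimes \lim\limits_S\, \bGamma(S,\CC) @>>> \bGamma(T,\CC) \\
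@VVV @VVV \\
\lim\limits_S\, \Bigl(\QCoh(T)\underset{\QCoh(\CY)}\otimes \bGamma(S,\CC)\Bigr) @>>> \lim\limits_S\, \bGamma(T_S,\CC).
\end{CD}
$$
The top arrow is the co-unit evaluated on $T$. We check that the other three arrows are equivalences.

\sssec{}

The left arrow is an equivalence because the functor \eqref{e:modules} commutes with limits.

For the right arrow, the functor $S\mapsto T_S$ is right adjoint to the forgetful functor $\Aff_{/T}\to \Aff_{/\CY}$, hence
cofinal. So the target is the limit of $\bGamma(T',\CC)$ over all $T'\in \Aff_{/T}$, which is $\bGamma(T,\CC)$.

For the bottom arrow, \eqref{e:modules} and base change give $\QCoh(T)\otimes_{\QCoh(\CY)}\QCoh(S)\simeq \QCoh(T_S)$.
So its term indexed by $S$ is the functor
$$\QCoh(T_S)\underset{\QCoh(S)}\otimes \bGamma(S,\CC)\to \bGamma(T_S,\CC),$$
which is an equivalence by the definition of a sheaf of categories.

\ssec{Conservativity of $\bLoc$}

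\sssec{}

Put $\CA:=f_*(\CO_U)$. Let $\sF:\bC\to \bD$ be a map in $\QCoh(\CY)\MMod$ such that $\bLoc_\CY(\sF)$ is an isomorphism.
Evaluating on $U$ and using \eqref{e:modules}, we see that $\sF$ induces an equivalence
\begin{equation} \label{e:on U}
\CA\Mod(\bC)\simeq \CA\Mod(\bD).
\end{equation}
We must show that $\sF$ is an equivalence.

Since $\CA$ is descendable, each object $c\simeq \CO_\CY\otimes c$ of $\bC$ lies in the thick subcategory generated by the
objects $\CA\otimes (\CF\otimes c)$. Thus \emph{a thick subcategory of $\bC$ that contains all objects underlying
$\CA$-modules is the whole of $\bC$}. The same holds for $\bD$.

\sssec{}

Fix $c\in \bC$. The objects $c'$ for which
$$\CMaps_\bC(c,c')\to \CMaps_\bD(\sF(c),\sF(c'))$$
is an isomorphism form a thick subcategory. If $c'$ is an $\CA$-module, adjunction identifies this map with
$$\CMaps_{\CA\Mod(\bC)}(\CA\otimes c,c')\to \CMaps_{\CA\Mod(\bD)}(\CA\otimes \sF(c),\sF(c')),$$
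which is an isomorphism by \eqref{e:on U}. Hence $\sF$ is fully faithful.

Since $\bC$ is idempotent complete, the essential image of $\sF$ is therefore thick. By \eqref{e:on U} it contains all
objects underlying $\CA$-modules, so it is the whole of $\bD$. \qed

\section{Maps out of a flat sheaf} \label{s:flat}

This section proves Proposition~\ref{p:flat}.

\ssec{The classical case}

Suppose first that $\CY=Y$ is classical, so that $R$ is a finitely generated $k$-algebra.

\begin{lem} \label{l:flat}
If $\CE$ is countably flat and $\CM$ is any sheaf on $Y$, then $\CMaps(\CE,\CM)\in \Vect^{\leq d+1}$.
\end{lem}

\sssec{Step 1}

Choose generators $e_1,e_2,\ldots$ of $f^*(\CE)$. By Sect.~\ref{sss:qcoh}, there are coherent subsheaves
$\CE_1\subset \CE_2\subset \cdots$ of $\CE$ with $e_a\in f^*(\CE_a)$. Their union is $\CE$.

By Lazard's theorem, the flat module $f^*(\CE)$ is a filtered colimit of finite free modules. Since $f^*(\CE_a)$ is finitely
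presented, its inclusion into $f^*(\CE)$ factors through a finite free module. The image of that free module lies in
$f^*(\CE_b)$ for some $b>a$. Passing to a subsequence, we may assume that \emph{each inclusion
$f^*(\CE_a)\to f^*(\CE_{a+1})$ factors through a finite free $R$-module}. These factorizations need not descend to $Y$.

\sssec{Step 2}

Let $\CHom(\CE_a,\CM)$ be the ordinary, non-derived, sheaf Hom. It is quasi-coherent and commutes with flat pullback,
because $\CE_a$ is coherent. We claim that
\begin{equation} \label{e:formula}
\CMaps(\CE,\CM)\simeq \lim_a\, \Gamma(Y,\CHom(\CE_a,\CM)).
\end{equation}
The terms on the right lie in $\Vect^{\leq d}$, so the lemma follows from \eqref{e:formula} and Sect.~\ref{sss:Milnor}.

Let $U^\bullet$ be the \v{C}ech nerve of $f$. Its terms are affine schemes, flat over $Y$. Put
$$K_a^p:=\CMaps_{\QCoh(U^p)}(\CE_a|_{U^p},\CM|_{U^p})\in \Vect^{\geq 0}.$$
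By descent, the left side of \eqref{e:formula} is $\lim_a\Tot(K_a^\bullet)$, and the right side is
$\lim_a\Tot(H^0(K_a^\bullet))$. Since limits commute with each other, the cone of the natural map from the latter to the
former is
$$\Tot\Bigl(\lim_a\, \tau^{\geq 1}(K_a^\bullet)\Bigr).$$

Fix $p$. Pulling back Step 1 along a projection $U^p\to U$, we see that $\CE_a|_{U^p}\to \CE_{a+1}|_{U^p}$ factors through a
free module. It therefore induces zero on $\Ext^q(-,\CM|_{U^p})$ for all $q\geq 1$. By Sect.~\ref{sss:Milnor},
$\lim_a \tau^{\geq 1}(K_a^p)=0$. So the cone vanishes, which proves \eqref{e:formula}. \qed

\ssec{The general case}

Let $\imath:Y\to \CY$ be the classical truncation. The object $\imath^*(\CE)$ is countably flat with respect to the cover
$\Spec(H^0(R))\to Y$. Every sheaf on $\CY$ has the form $\imath_*(\CM)$, and Lemma~\ref{l:flat} gives
$$\CMaps(\CE,\imath_*(\CM))\simeq \CMaps(\imath^*(\CE),\CM)\in \Vect^{\leq d+1}.$$

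Each $\tau^{\geq -m}(\CO_\CY)$ is a finite extension of sheaves placed in degrees $\leq 0$. Hence
$\CMaps(\CE,\tau^{\geq -m}(\CO_\CY))\in \Vect^{\leq d+1}$ for all $m$. By left-completeness and Sect.~\ref{sss:Milnor},
$$\CMaps(\CE,\CO_\CY)\simeq \lim_m\, \CMaps(\CE,\tau^{\geq -m}(\CO_\CY))\in \Vect^{\leq d+2}.$$
This proves Proposition~\ref{p:flat}. \qed

\appendix

\section{Cohomological dimension} \label{s:cd}

Proposition~\ref{p:cd} is a case of \cite[Theorem 1.4.2]{DrGa}. We prove it here so that no part of the difficulty is left
to a citation. All stacks in this appendix are classical, and the functors $j_*$, $j^*$, etc.\ are the \emph{non-derived}
functors between abelian categories of sheaves.

\ssec{The generic point}

\sssec{} \label{sss:gerbe}

Let $Y$ be a reduced irreducible algebraic stack of finite type over $k$ with affine diagonal. Let $f:U\to Y$ be a smooth
affine cover with fibers of dimension $\leq r$.

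We use a standard consequence of generic flatness: some non-empty open substack $Y_0\subset Y$ is an fppf gerbe over an
integral Noetherian scheme $X$ (see \cite[Th\'eor\`eme 11.5]{LMB}). Let $\kappa$ be the function field of $X$, and consider
$$j:\CG:=Y_0\times_X \Spec(\kappa)\to Y.$$
This is a flat quasi-compact monomorphism. So $j^*$ is exact, and flat base change gives $j^*\circ j_*\simeq \on{Id}$.

\medskip

The next lemma is the only step that depends on the characteristic of $k$.

\begin{lem} \label{l:gerbe}
Every sheaf on $\CG$ has an injective resolution of length $\leq r$.
\end{lem}

\begin{proof}
Choose a closed point of the finite type $\kappa$-scheme $U\times_Y \CG$, with residue field $K$. Then
$\CG_K\simeq BG$, where $G$ is the automorphism group of the resulting $K$-point of $Y$. This group is a closed subscheme of
the fiber of $f$ over that point, so it is affine of dimension $\leq r$.

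For $\pi:\CG_K\to \CG$, the functor $\pi_*$ is exact and preserves injectives, and any sheaf $\CM$ is a summand of
$\pi_*\pi^*(\CM)=K\otimes_\kappa \CM$. So it suffices to bound the injective dimension of a representation $W$ of $G$.

In characteristic $0$, the unipotent radical $G_u$ is an iterated extension of at most $r$ copies of $\mathbb G_a$, and
$G/G_u$ is linearly reductive. The group $\mathbb G_a$ has cohomological dimension $\leq 1$, as one sees by tensoring with
the resolution
$$0\to K\to K[x]\xrightarrow{d/dx} K[x]\to 0.$$
By Hochschild--Serre, $H^i(G,-)=0$ for $i>r$. Thus $\Ext^{r+1}_G(V,W)=H^{r+1}(G,V^*\otimes W)=0$ for all
finite-dimensional $V$. Injectivity can be tested on such $V$, so $W$ has injective dimension $\leq r$.
\end{proof}

\ssec{Proof of Proposition \ref{p:cd}}

We prove the following by induction on $m\geq 0$. \emph{Let $Y$ be an algebraic stack of finite type over $k$ with affine
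diagonal. Let $f:U\to Y$ be a smooth affine cover with $\dim(U)<m$ and fibers of dimension $\leq r$. Then}
$$H^i(Y,\CM)=0 \quad \text{\emph{for all sheaves $\CM$ and all }} i\geq m(r+1).$$
For $m=0$ the stack is empty. Let $m\geq 1$.

\sssec{Step 1}

Cohomology is computed by the \v{C}ech complex of $f$, so it commutes with filtered unions of sheaves. A coherent sheaf has
a finite filtration whose subquotients are direct images from the reduced irreducible components of $Y$. The hypotheses pass
to closed substacks, so we may assume that $Y$ is reduced and irreducible. Let $j:\CG\to Y$ be as in Sect.~\ref{sss:gerbe}.

\sssec{Step 2}

Suppose that $\CN$ is a sheaf with $j^*(\CN)=0$. Each coherent subsheaf of $\CN$ is then a direct image from a nowhere dense
closed substack $Z\subset Y$. Since $f$ is open, $f^{-1}(Z)$ is nowhere dense in $U$, so it has dimension $<m-1$. By
induction and passage to the union,
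$$H^i(Y,\CN)=0 \quad \text{for } i\geq (m-1)(r+1).$$

\sssec{Step 3}

Now let $\CM$ be any sheaf. By Lemma~\ref{l:gerbe}, there is an injective resolution $j^*(\CM)\to \CI^\bullet$ in degrees
$[0,r]$. Form the exact triangle
$$\CM\to j_*(\CI^\bullet)\to \CK.$$

The sheaves $j_*(\CI^q)$ are injective, because $j^*$ is exact. An injective sheaf $\CF$ on $Y$ is a summand of
$f_*f^*(\CF)$, so it has no higher cohomology, since $f$ and $U$ are affine. Hence $H^i(Y,j_*(\CI^\bullet))=0$ for $i>r$.

The complex $\CK$ lies in degrees $[-1,r]$, and $j^*$ annihilates its cohomology sheaves. By Step 2, $H^i(Y,\CK)=0$ for
$i\geq (m-1)(r+1)+r$. The long exact sequence now gives $H^i(Y,\CM)=0$ for $i\geq m(r+1)$. \qed

\end{document}
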